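\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\call}{{\cal L}}
\newcommand{\proof}{\noindent{\it Proof: }}
\def\qed{\hfill\rule{2.3mm}{2.3mm}\medskip}

\begin{document}

\title{\bf On the local product structure of Dirac manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pre-symplectic leaves near whose points every Dirac structure is the product of the leaf and its transverse Poisson structure, with no gauge transformation. Whatever the transverse structure, they are those whose closed 2-form is infinitesimally stable. We list these forms in all dimensions. They are the Darboux forms, Martinet's fold, two germs of corank two of the kind studied by Roussarie, and a one-parameter family of corank three. The corresponding Dirac structures are thereby classified up to local diffeomorphism.
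\end{abstract}

\section{Introduction}

A {\em Dirac structure} on a manifold $M$ is a maximal isotropic subbundle $L\subset TM\oplus T^*M$ which is involutive for the Courant bracket \cite{C90}. It decomposes $M$ into leaves, each carrying a closed 2-form. When these forms are symplectic, $L$ is a Poisson structure. Weinstein's theorem \cite{We83} then says that $M$ is locally the product of a leaf and a transverse Poisson structure.

\medskip
Dufour and Wade \cite[Theorems 3.2 and 4.5]{DW} found a normal form at an arbitrary point of a Dirac manifold, and showed that the transverse Poisson structure is still well defined. Their normal form is not a product, since its coefficients depend on all the variables. Blohmann \cite{Bl}, and then Bursztyn, Lima and Meinrenken \cite{BLM}, proved that $L$ becomes a product after a gauge transformation by a closed 2-form. The complex version in \cite{AR} also involves such a transformation. But gauge transformations change the ranks and kernels of the leafwise forms, so these results do not determine $L$ up to diffeomorphism. If $L\cap TM$ has constant rank, one gets a true product by applying Weinstein's theorem to a local quotient. Our purpose is to decide exactly which leaves force a true product, allowing this rank to jump.

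\medskip
The answer is Theorem \ref{main}. Fix a germ $\omega$ of closed 2-form and a transverse Poisson germ $\pi$ of positive dimension. All Dirac structures with leaf $\omega$ and transverse structure $\pi$ are products if and only if $\omega$ is infinitesimally stable. This happens if and only if $\omega$ is of one of four types, which can be read from its 2-jet. The last type has corank three and a continuous modulus. No form of corank four or more has the property.

\medskip
The stability of germs of forms was first studied by Martinet \cite{Ma}, who found our type I. Roussarie \cite{Ro} obtained the stable models of type II in dimension four, and Golubitsky and Tischler \cite{GT} showed that the next degeneration has moduli. The subject is developed further in Zhitomirskii's book \cite{Zh}, and we claim no priority for statements about a single 2-form that can be found there. We know of no earlier proof of the complete list in all dimensions, nor of the splitting theorem at a point where $L\cap TM$ jumps. Our tools are classical: Moser's path method, Poincar\'e--Dulac normal forms, the treatment of flat terms by Sternberg \cite{St} and Roussarie, and counts of jets. Lemma \ref{resonance} is modelled on Ichikawa's theorem on vector fields with several resonances \cite{Ic}.

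Everything is done in the $C^\infty$ category. For a leaf outside the list we construct Dirac structures which are not products, but we give no criterion for an individual structure.

\medskip
Section 2 sets up the notation and the basic linear equation. In Section 3 we state the main theorem and construct the product coordinates. Section 4 shows that the list cannot be enlarged, and Section 5 gives explicit models.

\section{Preliminaries}

We work with germs at a point $m$ and shrink neighborhoods without comment. The Courant bracket is
$$[(X,\alpha),(Y,\beta)]=([X,Y],\ \call_X\beta-i_Yd\alpha).$$
The graphs of a closed 2-form $\omega$ and of a Poisson tensor $\pi$ are denoted by $L_\omega$ and $L_\pi$. The gauge transform of $L$ by a closed 2-form $B$ is $e^BL=\{(X,\alpha+i_XB)\mid (X,\alpha)\in L\}$. If $(P,\omega)$ is the leaf through $m$, then at the points of $P$,
$$L=\{(X,\alpha)\mid X\in TP,\ \alpha|_{TP}=i_X\omega\}.$$

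\noindent{\bf Definition.} We say that $L$ {\em splits} at $m$ if, in some coordinates $(x,y)$ centered at $m$, it is spanned by
$$\Big(\frac{\partial}{\partial x_i},\ \sum_l\omega_{il}(x)\,dx_l\Big),\qquad
\Big(\sum_l\pi_{jl}(y)\frac{\partial}{\partial y_l},\ dy_j\Big),\qquad \pi_{jl}(0)=0 .$$
In other words $L=L_\omega\times L_\pi$, where $\omega$ is the form of the leaf and $\pi$ is the transverse structure.

\medskip
\noindent{\bf Example.} Give the planes $y=\mbox{constant}$ in $\R^3$ the forms $y\,dx_1\wedge dx_2$. This Dirac structure is a gauge transform of a product, but it does not split at the origin.

\medskip
We shall use the following known result.

\begin{thm}[\cite{Bl,BLM}]\label{gauge}
Near $m$ there are an identification $M=P\times N$ which is the identity on $P$, a Poisson structure $\pi$ on $N$ vanishing at the base point, and a closed 2-form $B$ such that $L=e^B(TP\times L_\pi)$.
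\end{thm}

The pull-back of $B$ to $P$ is $\omega$. By the relative Poincar\'e lemma,
\begin{equation}\label{theta}
L=e^{d\theta}(L_\omega\times L_\pi),
\end{equation}
where the 1-form $\theta$ vanishes at every point of $P$. The next lemma is the usual form of Moser's argument for Dirac structures.

\begin{lemma}\label{moser}
Let $L_\tau=e^{\tau d\theta}L_0$ and suppose that $(X_\tau,dg_\tau-\theta)\in\Gamma(L_\tau)$. Then the flow $\psi_\tau$ of $X_\tau$ satisfies $\psi_\tau^*L_\tau=L_0$.
\end{lemma}

\proof For $e\in\Gamma(L_0)$ put $e_\tau=e^{\tau d\theta}e$. Then
$\partial_\tau e_\tau+\call_{X_\tau}e_\tau=[(X_\tau,dg_\tau-\theta),e_\tau]$ is a section of $L_\tau$. Thus $\psi_\tau^*L_\tau$ has a frame whose $\tau$-derivative stays in $\psi_\tau^*L_\tau$, so it is constant. \qed

We now adapt the frame of \cite{DW} to the kernel $K=\ker\omega_m$. Its dimension $k$ is the {\em corank}. Choose coordinates $(u_1,\dots,u_k,v_1,v_2,\dots)$ centered at $m$, such that the $\partial/\partial u_i$ span $K$ at $m$ and $P$ is given by the vanishing of some of the $v_a$. We call the latter $y$. The map
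$$(X,\alpha)\mapsto\big(du_i(X),\ \alpha(\partial/\partial v_a)\big)$$
is injective on $L_m$, because $L_m\cap T_mM=K$ and the covectors occurring in $L_m$ annihilate $K$. So it trivializes $L$ near $m$. By isotropy, the corresponding frame has the form
$$E_i=\Big(X_i,\ \sum_jF_{ij}\,du_j\Big),\qquad E^a=\Big(Y_a,\ dv_a-\sum_i(X_iv_a)\,du_i\Big),$$
with $X_iu_j=\delta_{ij}$, $Y_au_j=0$ and $F_{ij}=-F_{ji}$. At $m$ we have $F_{ij}=0$ and $X_i=\partial/\partial u_i$. The $X_i$ are tangent to $P$. The restrictions of $X_i$ and $F_{ij}$ to $P$ are the same objects for $L_\omega$; in particular $F_{ij}=\omega(X_i,X_j)$ on $P$.

\begin{lemma}\label{frame}
{\bf (a)} We have $X_iF_{jl}+X_jF_{li}+X_lF_{ij}=0$ and $[X_i,X_j]F_{ij}=0$, and
$$\Big([X_i,X_j],\ dF_{ij}-\sum_l(X_lF_{ij})\,du_l\Big)\in\Gamma(L).$$
{\bf (b)} Let $g$ be a function, $\theta$ a 1-form and $b_j=\theta(X_j)$. There is a vector field $X$ with $(X,dg-\theta)\in\Gamma(L)$ if and only if there are functions $c_i$ with
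\begin{equation}\label{E}
X_jg-\sum_ic_iF_{ij}=b_j,\qquad j=1,\dots,k .
\end{equation}
If $g$, $c$ and $\theta$ vanish on $P$, one can take $X$ vanishing on $P$.
\end{lemma}

\proof (a) The form part of $[E_i,E_j]$ is $dF_{ij}+\sum_l(X_iF_{jl}-X_jF_{il})\,du_l$, and $[X_i,X_j]u_l=0$. Pairing this section with $E_l$ gives the first identity, hence the displayed formula. Pairing it with itself gives the second identity.

(b) The form parts of the $E^a$ span the annihilator of the $X_j$. This gives the equivalence, with $c_i=du_i(X)$. Under the last hypothesis, $(0,dg-\theta)$ belongs to $L$ along $P$. It has the same components as $(X,dg-\theta)$ in our trivialization, so $X=0$ there. \qed

\section{A product normal form for Dirac manifolds}

\subsection{Statement of the theorem}

A germ $\omega$ of closed 2-form is {\em infinitesimally stable} if every germ of 1-form can be written as $i_X\omega+dg$. By Lemma \ref{frame}, this means that (\ref{E}) can be solved on $P$ for every $b$.

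When $k=2$ we put
$$f=F_{12},\qquad h_i=X_if,\qquad H_{ij}=X_iX_jf,\qquad Z=h_2X_1-h_1X_2 .$$
The matrix $H$ is symmetric by Lemma \ref{frame}, and
\begin{equation}\label{Z2}
Zf=0,\qquad Zh_1=-H_{12}h_1+H_{11}h_2,\qquad Zh_2=-H_{22}h_1+H_{12}h_2 .
\end{equation}
When $k=3$ we put
$$F=(F_1,F_2,F_3)=(F_{23},F_{31},F_{12}),\qquad A_{ij}=X_iF_j,\qquad Z=\sum_iF_iX_i .$$
Then $ZF_j=\sum_iF_iA_{ij}$, and $A$ is traceless by Lemma \ref{frame}.

\medskip
\noindent{\bf Definition.} Computing on $P$, we say that $\omega$ is at $m$

\smallskip
$\bullet$ of {\em type 0} if $k\le1$;

\smallskip
$\bullet$ of {\em type I} if $k=2$ and $df_m|_K\ne0$;

\smallskip
$\bullet$ of {\em type II} if $k=2$, $df_m|_K=0$, $df_m\neq0$ and $\det H(m)\ne0$;

\smallskip
$\bullet$ of {\em type III} if $k=3$, the eigenvalues of $A(m)$ are $\mu\pm i\nu$ and $-2\mu$ with $\mu\nu\ne0$, and the function $\kappa=|\mu/\nu|$ on the submanifold $\{F=0\}$ of $P$ has nonzero differential at $m$.

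\medskip
These conditions, the sign of $\det H(m)$ and the function $\kappa$ are intrinsic. Indeed, let vol be a volume form on $P$. If $\dim P=2n$ and $k=2$, then $\omega^n$ is a nonvanishing multiple of $f\,{\rm vol}$, and $X_1,X_2$ span $\ker\omega$ along $\{f=0\}$. If $\dim P=2n+1$ and $k=3$, then $\omega^n$ is a nonvanishing multiple of $i_Z{\rm vol}$.

\begin{thm}\label{main}
Let $\omega$ be a germ of closed 2-form. Let $\pi$ be a germ of Poisson structure, on a space of positive dimension, which vanishes at the base point. The following are equivalent.
\begin{itemize}
\item[(i)] Every germ of Dirac structure with leaf $\omega$ and transverse structure $\pi$ splits.
\item[(ii)] The germ $\omega$ is infinitesimally stable.
\item[(iii)] The germ $\omega$ is of type 0, I, II or III.
\end{itemize}
When they hold, every such Dirac structure is carried to $L_\omega\times L_\pi$ by a diffeomorphism which is the identity on the leaf.
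\end{thm}

In this section we show that (iii) implies the other statements. The main step is to solve $Zg=\varphi$ near a zero of $Z$.

\subsection{A cohomological equation}

Let $k=2$ or $3$. Let $Z$ be any germ of vector field on $\R^k\times\R^d$, with coordinates $(w,t)$, which vanishes on $\Sigma=\{w=0\}$. We assume that $Z$ is tangent to $Y=\{y=0\}$, where $y$ is a possibly empty subset of the coordinates $t$. We also assume that, at each point of $\Sigma$, the eigenvalues $\lambda_i$ of $Z$ normal to $\Sigma$ are
$$\pm\lambda\ \mbox{ with }\lambda\ne0\quad(k=2),\qquad
\mu\pm i\nu,\ -2\mu\ \mbox{ with }\mu\nu\ne0\quad(k=3).$$
For integers $n_i$, we then have $\sum n_i\lambda_i=0$ only when all the $n_i$ are equal. Below, ``flat'' means vanishing to infinite order on $\Sigma$.

\begin{lemma}\label{normal}
After a change of coordinates preserving $\Sigma$ and $Y$, there are independent complex linear forms $z_1,\dots,z_k$ in $w$, permuted by conjugation, such that up to a flat vector field
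\begin{equation}\label{NF}
Z=\sum_i\lambda_i(t,\rho)\,z_i\frac{\partial}{\partial z_i}+\rho\,W,\qquad
\rho=z_1\cdots z_k,\quad W=\sum_aW_a(t,\rho)\frac{\partial}{\partial t_a}.
\end{equation}
A coordinate $t_a$ with $Zt_a=0$ is left unchanged, so $Z$ may depend on a parameter.
\end{lemma}

\proof The normal eigenvalues are simple, so we can diagonalize the normal linear part smoothly in $t$. Give $z^\alpha\partial/\partial z_i$ the degree $|\alpha|-1$ and $z^\alpha\partial/\partial t_a$ the degree $|\alpha|$, with coefficients depending on $t$. The part of degree zero of $Z$ is $Z_0=\sum\lambda_i(t)z_i\,\partial/\partial z_i$. In each degree $[Z_0,\cdot\,]$ is triangular, with diagonal entries $\alpha\cdot\lambda-\lambda_i$ and $\alpha\cdot\lambda$. These vanish identically on the terms allowed in (\ref{NF}), and nowhere on the others. So the other terms can be removed degree by degree, on a fixed neighborhood in $t$. The generators of these changes are real. They are tangent to $Y$, and kill $t_a$, whenever $Z$ does. Borel's lemma, applied to the resulting formal change and to the coefficients, ends the proof. \qed

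We call $W(0,0)$ the {\em drift} of the normal form.

\begin{lemma}\label{cohom}
Suppose that the drift is not zero. For every function $\varphi$ vanishing on $\Sigma$ there is a function $g$ with $Zg=\varphi$. If $\varphi$ vanishes on $Y$, one can take $g$ vanishing on $Y$.
\end{lemma}

\proof We may assume that $W_1(0,0)\ne0$. Each of the following three constructions preserves the property of vanishing on $Y$.

\medskip
\noindent{\it Step 1: Taylor series along $\Sigma$.} The field (\ref{NF}) preserves the space of series in $(t,\rho)$, and also the space of series containing no pure power of $\rho$. On the second space,
$$Z\big(a(t)z^\alpha\big)=\big(\alpha\cdot\lambda(t,0)\big)\,a(t)z^\alpha+\mbox{terms of higher order in }z,$$
so $Z$ is invertible there. For the first space write $\sum_i\lambda_i(t,\rho)=\rho\,\sigma(t,\rho)$. Then
$$Z\big(a(t)\rho^n\big)=\rho^{n+1}\big(W(t,0)a+n\sigma(t,0)a\big)+O(\rho^{n+2}).$$
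The series of $\varphi$ has no term in $\rho^0$. So we find the coefficients of $g$ successively by solving linear differential equations along $W(t,0)$, with initial value zero on $\{t_1=0\}$. All of them are defined on one neighborhood. By Borel's lemma we are reduced to the case where $\varphi$ is flat. We may also assume that it has compact support.

\medskip
\noindent{\it Step 2: no eigenvalue is imaginary.} Let $\Lambda$ be the normal linear part at the origin, and write $w=(w_+,w_-)$ according to the signs of the real parts of its eigenvalues. Cut off $Z-\Lambda w\cdot\partial/\partial w$ outside a small neighborhood of the origin. We get a complete field, tangent to $Y$, whose trajectories satisfy $|\dot w-\Lambda w|\le\epsilon|w|$ with $\epsilon$ as small as we wish. The derivatives of order $j\geq1$ of its flow $\Phi_s$ are $O(e^{C_j|s|})$.

For small $\epsilon$ the cone $C_+=\{|w_-|\le2|w_+|\}$ is forward invariant, and $|w_+|$ grows in it at an exponential rate $\delta>0$. Hence, for $s\ge0$,
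$$\Phi_{-s}(p)\in C_+\quad\Longrightarrow\quad|w(\Phi_{-s}p)|\le Ce^{-\delta s}|w(p)| .$$
The same holds for $C_-=\{|w_+|\le2|w_-|\}$ with time reversed. Using a partition of unity in $w/|w|$, write $\varphi=\varphi_++\varphi_-$ with $\varphi_\pm$ flat and supported in $C_\pm$. Put
$$g=\int_0^\infty\varphi_+\circ\Phi_{-s}\,ds-\int_0^\infty\varphi_-\circ\Phi_s\,ds .$$
By flatness, each derivative of the integrands is $O(|w|^Ne^{-s})$ for all large $N$. So $g$ is smooth and flat, and $Zg=\varphi$.

\medskip
\noindent{\it Step 3: the eigenvalues are imaginary.} Here $k=2$. Write $z_1=\sqrt\rho\,e^{i\vartheta}$ and $\xi=(t,\rho)$. In the variables $(\xi,\vartheta)$, a function is flat if and only if all its derivatives are $O(\rho^N)$ for every $N$. The function $Zt_1$ is $\rho$ times a nonvanishing function. On $\{\rho>0\}$ the field $Z'=Z/Zt_1$ is therefore given by
$$\dot\xi=a(\xi)+\mbox{flat},\qquad \dot\vartheta=b(\xi)/\rho+\mbox{flat},$$
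where $a$ and $b$ are smooth, $\dot t_1=1$ and $|\dot\rho|\le C\rho$. The trajectory of a point $p$ near the origin reaches $\{t_1=0\}$ at time $-t_1(p)$. Along it, $\rho$ stays comparable to $\rho_0=\rho(p)$.

In the variables $(\delta\xi,\rho_0^2\,\delta\vartheta)$ the variational equation has bounded coefficients. So the first derivatives of the flow $\Phi'_s$ are $O(\rho_0^{-2})$. Each higher derivative satisfies the same linear equation, with a source which is polynomial in the lower ones and in the derivatives of $Z'$. By induction, every derivative of the flow is bounded by some power of $1/\rho_0$. It follows that
$$g(p)=\int_{-t_1(p)}^0\frac{\varphi}{Zt_1}\big(\Phi'_s(p)\big)\,ds$$
extends to a smooth flat function, and $Zg=\varphi$. \qed

\noindent{\bf Remark.} Take $\varphi=0$ and other initial values in Step 1. We obtain first integrals of $Z$ whose Taylor series along $\Sigma$ is a series in $(t,\rho)$, with prescribed restriction to $\{t_1=0\}$.

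\subsection{The drift of a closed 2-form}

In the next two lemmas we work on $P$. For type II, the functions $h_1,h_2$ are part of a coordinate system on $\{f=0\}$. By (\ref{Z2}), the restriction of $Z$ to this hypersurface satisfies the hypotheses of Lemma \ref{normal}.

\begin{lemma}\label{drift2}
If $\omega$ is of type II, every normal form (\ref{NF}) of $Z|_{\{f=0\}}$ has nonzero drift.
\end{lemma}

\proof Suppose not, and extend the coordinates $t_a$ to $P$. On $\{f=0\}$, the function $Zt_a=h_2X_1t_a-h_1X_2t_a$ vanishes to third order at $m$. Since $dh_1$ and $dh_2$ are independent there, we can find constants $\gamma_a$ with
$$X_jt_a\equiv\gamma_ah_j\quad\mbox{modulo }(f)+\mm^2,$$
where $\mm$ is the ideal of $m$. Put $g_a=t_a-\gamma_af$. Then $X_jg_a\in(f)+\mm^2$, so $X_jg_a$ and $X_iX_jg_a$ vanish at $m$. The covectors $dg_a$ and $df$ form a basis of the annihilator of $K$, and all of them kill $[X_1,X_2]_m$. Hence $[X_1,X_2]_m\in K$. But Lemma \ref{frame}(a) gives $i_{[X_1,X_2]}\omega=df\ne0$ at $m$. \qed

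\begin{lemma}\label{drift3}
Let $k=3$. Suppose that the only integer relations among the eigenvalues of $A(m)$ are the multiples of $\lambda_1+\lambda_2+\lambda_3=0$, and that $Z$ has the form (\ref{NF}) in some complex formal coordinates at $m$. Then the drift is nonzero if and only if the function $[\lambda_1:\lambda_2:\lambda_3]$ on $\{F=0\}$ has nonzero differential at $m$.
\end{lemma}

\proof We have $i_Z\omega=0$, hence $\call_Z\omega=0$. On each space of jets, the semisimple part of $\call_Z$ is the Lie derivative along $\sum\lambda_i(0,0)z_i\,\partial/\partial z_i$. So this linear field preserves $\omega$, and also its radial primitive $\alpha$. With $\varepsilon_i=dz_i/z_i$, this means that
$$\alpha=\alpha_0+\rho\Big(\alpha_1+\sum_ia_i\varepsilon_i\Big)+O(\rho^2),$$
where the 1-forms $\alpha_0,\alpha_1$ and the functions $a_i$ involve $t$ only. Putting $\varepsilon=\sum\varepsilon_i$, we get
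$$\omega=d\alpha_0+\rho\Big(\varepsilon\wedge\big(\alpha_1+\sum a_i\varepsilon_i\big)+d\alpha_1+\sum da_i\wedge\varepsilon_i\Big)+O(\rho^2).$$
On $\{\rho=0\}$ we have $\sum\lambda_i=0$. The coefficient of $\rho$ in $i_Z\omega=0$ therefore gives
$$\sum\lambda_ia_i=0,\qquad i_Wd\alpha_0=\sum\lambda_i\,da_i=-\sum a_i\,d\lambda_i .$$

At $m$ we have $\omega=d\alpha_0$, so $d\alpha_0$ is nondegenerate in $t$ and the $\partial/\partial z_i$ span $K\otimes\mathbb C$. The restriction of $\omega$ to $\{t=0\}$ has linear part $\rho\,\varepsilon\wedge\sum a_i(0)\varepsilon_i$. This is nonzero because $A(m)\ne0$, so $a(0)$ is not proportional to $(1,1,1)$. The vectors $\ell$ with $\sum\ell_i=\sum a_i(0)\ell_i=0$ are thus the multiples of $\lambda(0,0)$. Hence the drift vanishes if and only if every partial derivative of $\lambda(t,0)$ at $t=0$ is such a multiple. \qed

\subsection{Construction of the product coordinates}

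\begin{prop}\label{solve}
Let $L$ be a Dirac structure whose leaf $(P,\omega)$ is of type 0, I, II or III at $m$. Then (\ref{E}) has a solution $(g,c)$ for every $b$. If $b$ vanishes on $P$, the solution can be taken to vanish on $P$. If $L$ and $b$ depend smoothly on a parameter $\tau$, with $(P,\omega)$ fixed, the solution can be taken smooth in $\tau$ near any given value.
\end{prop}

\proof We treat $\tau$ as one more coordinate, killed by the $X_i$. For $k=0$ take $g=0$. For $k=1$ we have $F_{11}=0$, and we integrate $X_1g=b_1$ with zero initial values on a transversal.

Let $k=2$. Equation (\ref{E}) says that $X_jg=b_j$ on $\{f=0\}$. We take $f$ as a coordinate along with the $y$, and extend functions from $\{f=0\}$ by making them independent of this coordinate. First solve
$$Zg_0=h_2b_1-h_1b_2\quad\mbox{on }\{f=0\}.$$
In type I the field $Z$ does not vanish, so this is an ordinary differential equation. In type II we apply Lemmas \ref{normal} and \ref{cohom} with $w=(h_1,h_2)$. The normal form restricts to a normal form on the leaf, so its drift is nonzero by Lemma \ref{drift2}. Now
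$$h_2(X_1g_0-b_1)=h_1(X_2g_0-b_2)\quad\mbox{on }\{f=0\}.$$
Either one of the $h_j$ is invertible, or both are coordinates. So $X_jg_0-b_j=ah_j$ on $\{f=0\}$ for some function $a$, and $g=g_0-af$ is a solution. If $b$ vanishes on $P$, then so do $g_0$, $a$, $g$ and $c$ in turn.

Let $k=3$. We apply Lemmas \ref{normal} and \ref{cohom} with $w=F$. The drift is nonzero by Lemma \ref{drift3}, so we can solve $Zg=\sum F_jb_j$. The vector $e=(X_jg-b_j)_j$ then satisfies $F\cdot e=0$. The radial homotopy formula in the coordinates $F$, applied to $\sum e_j\,dF_j$, gives $e=F\times c$. This is (\ref{E}), and $c$ vanishes on $P$ if $e$ does. \qed

\noindent{\it Proof that (iii) implies (i), (ii) and the last assertion of Theorem \ref{main}:}
Statement (ii) is Proposition \ref{solve} for $L=L_\omega$. Now write a given $L$ in the form (\ref{theta}), and put $L_\tau=e^{\tau d\theta}(L_\omega\times L_\pi)$. All these structures have the leaf $(P,\omega)$. Apply Proposition \ref{solve} with $b_j=\theta(X_j)$, and glue the solutions by a partition of unity in $\tau\in[0,1]$. Lemma \ref{frame}(b) gives sections $(X_\tau,dg_\tau-\theta)$ of $L_\tau$ with $X_\tau=0$ on $P$. The flow of $X_\tau$ is defined near $m$ up to time one and fixes $P$. By Lemma \ref{moser} it carries $L_\omega\times L_\pi$ to $L$. \qed

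\section{Obstructions to splitting}

\subsection{Splitting implies infinitesimal stability}

\begin{prop}\label{necess}
Let $\beta$ be a 1-form on $P$, and let $y_1$ be one of the coordinates on the transversal. If $L=e^{d(y_1\beta)}(L_\omega\times L_\pi)$ splits at $m$, then $\beta=i_X\omega+dg$ for some $X$ and $g$.
\end{prop}

\proof The restriction of $L_\omega\times L_\pi$ to $P$ is the trivial Lie algebroid $TP\times\mathfrak g$. Here $\mathfrak g$ is the Lie algebra, with basis $dy_a$, defined by the linear part of $\pi$. The gauge transformation identifies this algebroid with $L|_P$ by
$$(X,\eta)\mapsto\big(X,\ i_X\omega+\eta-\beta(X)\,dy_1\big).$$
If $L$ splits, the projection $p$ of the product onto $P$ gives a bracket preserving map $X\mapsto(X,p^*i_X\omega)$ from $TP$ to $L|_P$. Put $V_a=dp(\partial/\partial y_a)$ along $P$. In $TP\times\mathfrak g$ this map becomes $X\mapsto(X,\eta(X))$, where
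$$\eta=\beta\otimes dy_1-\sum_ai_{V_a}\omega\otimes dy_a .$$
Since it preserves brackets, $\eta$ satisfies the Maurer--Cartan equation. So $\eta$ is the pull-back of the left Maurer--Cartan form under a map $\gamma$ from $P$ to a Lie group with Lie algebra $\mathfrak g$. Let $e_a$ be the left invariant field defined by $dy_a$, and choose a local function $\chi$ on the group with $e_1\chi=1$. Then
$$d(\chi\circ\gamma)=\beta-\sum_a\big((e_a\chi)\circ\gamma\big)\,i_{V_a}\omega ,$$
which is the required identity. \qed

This Dirac structure has leaf $\omega$ and transverse structure $\pi$. So (i) implies (ii).

\subsection{Infinitesimally stable forms}

From now on we work on $P$. We call $\omega$ {\em formally stable} at a point if every formal 1-form at that point is $i_X\omega+dg$ with $X$ and $g$ formal. Equivalently, (\ref{E}) can always be solved in the ring $R$ of formal series. We denote the maximal ideal of $R$ by $\mm$.

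\begin{lemma}\label{near}
If $\omega$ is infinitesimally stable at $m$, it is formally stable at every point near $m$. If it is formally stable at $m$, the covectors $dF_{ij}(m)$, $i<j$, are independent.
\end{lemma}

\proof Formal stability at $m$ follows from Borel's lemma. Suppose that it fails at distinct points $m_n\to m$. A sum of small bump forms with disjoint supports gives a smooth $\beta$ whose Taylor series at each $m_n$ is not of the required form. Then $\beta$ is not of the form $i_X\omega+dg$ on any neighborhood of $m$.

Next, if $\beta=i_X\omega+dg$, then at $m$ we have $d\beta(X_i,X_j)=(\call_X\omega)(X_i,X_j)=XF_{ij}$. The second assertion follows because $d\beta(m)$ is arbitrary. \qed

The next two lemmas use the following observation. Let $p(l)\ge0$ be a nonzero sequence of polynomial growth, vanishing for $l\le0$. Multiplying by $\zeta^l$ and summing, we see that
\begin{equation}\label{count}
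\sum_i\gamma_i\,p(l-i)\ge0\ \mbox{ for all }l\quad\Longrightarrow\quad\sum_i\gamma_i\zeta^i\ge0\ \mbox{ for }0<\zeta<1
\end{equation}
for any finite sequence $(\gamma_i)$.

\begin{lemma}\label{four}
A formally stable form has corank at most three.
\end{lemma}

\proof Suppose that $k\ge4$, write $k=2j$ or $k=2j+1$, and put $p(l)=\dim R/\mm^l$. For each $l$, the left side of (\ref{E}) defines a surjective linear map
$$R/\mm^l\oplus(R/\mm^{l-2})^k\longrightarrow(R/\mm^{l-1})^k .$$
For fixed $l$, it stays surjective when we add $\epsilon u_1J$ to the matrix $(F_{ab})$, where $J$ is a constant skew matrix of rank $2j$ and $\epsilon$ is small. The new matrix need not come from a closed form. For generic $\epsilon$, its Pfaffian $f$ (if $k$ is even), or its vector $q$ of sub-Pfaffians (if $k$ is odd), has order exactly $j$.

If $k$ is even, $fR^k$ lies in the image of $(F_{ab})$. So each $g\in f^2R$ is the first component of an element of the kernel, and the kernel has dimension at least $p(l-k)$. If $k$ is odd, the kernel contains $(0,aq)$ for all $a\in R$, so it has dimension at least $p(l-2-j)$. Put $e=k$ in the first case and $e=j+2$ in the second. Then
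$$p(l)+k\,p(l-2)-p(l-e)\ge k\,p(l-1)\quad\mbox{for all }l .$$
By (\ref{count}), after dividing by $1-\zeta$, the polynomial $1+\zeta+\dots+\zeta^{e-1}-k\zeta$ is nonnegative on $(0,1)$. For odd $k\ge5$ its value at $1$ is $e-k<0$. For even $k\ge4$ it vanishes at $1$, with derivative $k(k-3)/2>0$. Both cases are contradictory. \qed

\begin{lemma}\label{two}
A formally stable form of corank two is of type I or II.
\end{lemma}

\proof By Lemma \ref{near}, $df_m\ne0$. Suppose that $df_m|_K=0$ and $\det H(m)=0$. After a linear change of $(u_1,u_2)$, we may assume $H_{12}(m)=H_{22}(m)=0$. Take coordinates $(u_1,u_2,t,f)$ with $X_j=\partial/\partial u_j$ at $m$, and let $R'$ be the ring of formal series in $(u,t)$. On $\{f=0\}$ write $X_j=X'_j+h_j\,\partial/\partial f$. For $g=g_0+fg_1+\cdots$, equation (\ref{E}) becomes
$$X'_jg_0+h_jg_1=b_j\quad\mbox{in }R',\qquad j=1,2 .$$
Give $u_1$, $u_2$ and the $t_a$ the weights $4$, $3$ and $5$. Then $X_1'$ lowers weights by at most $4$, and $X_2'$ by at most $3$. The linear part of $h_1$ does not involve $u_2$, and that of $h_2$ involves only $t$. So $h_1$ has weight at least $4$, and $h_2$ at least $5$.

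Let $R'_l$ be the ideal of series of weight at least $l$, and put $p(l)=\dim R'/R'_l$. We obtain surjections
$$R'/R'_l\oplus R'/R'_{l-8}\longrightarrow R'/R'_{l-4}\oplus R'/R'_{l-3}.$$
By (\ref{count}), $1+\zeta^8-\zeta^4-\zeta^3\ge0$ on $(0,1)$. This is false, since this polynomial vanishes at $1$ with derivative $1$. \qed

\begin{lemma}\label{resonance}
Let $\omega$ be formally stable of corank three at $m$. Then the only integer relations among the eigenvalues of $A(m)$ are the multiples of $\lambda_1+\lambda_2+\lambda_3=0$. Moreover, $[\lambda_1:\lambda_2:\lambda_3]$ has nonzero differential at $m$ on $\{F=0\}$.
\end{lemma}

\proof We use complex coefficients. By Lemma \ref{near}, the generators of the ideal $I=(F_1,F_2,F_3)$ have independent differentials. Multiplying (\ref{E}) by $F_j$ and summing gives $ZR=I$.

Let $Z=Z_s+Z_n$ be the formal Jordan decomposition. On each $R/\mm^l$, both parts are polynomials in $Z$ without constant term, so they map $R$ into $I$. We can therefore choose formal coordinates $(t_1,\dots,t_d,z_1,z_2,z_3)$ with
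$$I=(z_1,z_2,z_3),\qquad Z_st_a=0,\qquad Z_sz_i=\lambda_iz_i,$$
and such that the linear part of $Z_nz_i$ involves only the $z_j$ with $j>i$. Give the $t_a$ the weight $4$, and $z_1,z_2,z_3$ the weights $5,6,7$. Then $Z_n$ strictly raises weights. The ring $R_0=\ker Z_s$ is topologically spanned by the resonant monomials, namely the $t^\beta z^\alpha$ with $\alpha\cdot\lambda=0$. Since $Z$ commutes with the projection onto $R_0$, we have $Z_nR_0=I\cap R_0$.

Let $N(l)$ be the number of resonant monomials of weight at most $l$, and $N_0(l)$ the number of those involving only $t$. The last equality gives
$$N(l)-N_0(l)\le N(l-1).$$
Since $N_0(l)=O(l^d)$, we get $N(l)=O(l^{d+1})$. Suppose that there is a relation independent of $(1,1,1)$. Adding a multiple of $(1,1,1)$, we can make its entries positive. Then $N(l)$ is at least a positive multiple of $l^{d+2}$ for large $l$, a contradiction. This proves the first assertion.

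Now $Z$ commutes with $Z_s$ and its components lie in $I$, so it has the form (\ref{NF}). If its drift were zero, no series $Zg$ would contain the monomial $\rho$. But $\rho\in I=ZR$. Hence the drift is nonzero, and Lemma \ref{drift3} applies. \qed

\noindent{\it End of the proof of Theorem \ref{main}:}
It remains to show that (ii) implies (iii). By Lemmas \ref{near}, \ref{four} and \ref{two}, we may assume $k=3$. By Lemma \ref{resonance}, the eigenvalues of $A(m)$ are nonzero and distinct, and their ratios have nonzero differential on $\{F=0\}$.

Suppose that the eigenvalues are real. Then $\lambda_1/\lambda_2$ takes rational values at points of $\{F=0\}$ arbitrarily close to $m$. By Lemma \ref{resonance}, $\omega$ is not formally stable at these points, which contradicts Lemma \ref{near}. So the eigenvalues are $\mu\pm i\nu$ and $-2\mu$ with $\mu\nu\ne0$, and $\omega$ is of type III. \qed

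\section{Local models}

Put $\omega_0=\sum_{i=1}^ndp_i\wedge dq_i$. We take coordinates $(p,q,u_1,\dots,u_k)$, with $n\ge1$ in the last two lines below.

\begin{prop}\label{models}
An infinitesimally stable germ of closed 2-form is diffeomorphic to exactly one of the following:
$$\begin{array}{lll}
(0)&\omega_0,&k\le1;\\[1mm]
({\rm I})&\omega_0+u_1\,du_1\wedge du_2,&k=2;\\[1mm]
({\rm II}_\pm)&\omega_0+d\big((p_1u_1+\frac13u_1^3\pm u_1u_2^2)\,du_2\big),&k=2;\\[1mm]
({\rm III}_\kappa)&\omega_0+d\big((\kappa+p_1)u_3(u_1du_2-u_2du_1)+\frac12(u_1^2+u_2^2)\,du_3\big),&k=3,\ \kappa>0 .
\end{array}$$
\end{prop}

\proof Types 0 and I are covered by the theorems of Darboux and Martinet \cite{Ma}. For ${\rm II}_\pm$ one finds $f=p_1+u_1^2\pm u_2^2$ and $H={\rm diag}(2,\pm2)$. For ${\rm III}_\kappa$, the eigenvalues of $A$ on $\{u=0\}$ are $-(\kappa+p_1)\pm i$ and $2(\kappa+p_1)$. So the models have the stated types and are pairwise distinct. Let $\omega$ be of type II or III, in dimension $r$.

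\medskip
\noindent{\it Step 1: homogeneity.} Let $\Sigma^\circ$ be the set of nearby points of the same type, and with the same value of $\kappa$ in type III. It is a submanifold of dimension $r-3$ in type II, and $r-4$ in type III. A solution of (\ref{E}) with $b=0$ gives a field $X$ with $i_X\omega=dg$. Such a field preserves $\omega$, so it is tangent to $\Sigma^\circ$.

By the remark after Lemma \ref{cohom}, $Z$ has first integrals with initial values $t_2,\dots,t_{r-3}$. As in Proposition \ref{solve}, they give $r-4$ solutions with independent differentials at $m$. In type II these differentials remain independent on the tangent space of $\{f=0\}$, and we also take the first integral $g_0$ with initial value $\rho$. It is critical at $m$, with nondegenerate Hessian on $K$. Differentiating $X_jg_0=ah_j$ shows that $a(m)\ne0$. So $g=g_0-af$ is a further solution, with $dg_m=-a(m)\,df_m$.

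In both cases the symmetries of $\omega$ span $T_m\Sigma^\circ$. Hence the germs of $\omega$ at all points of $\Sigma^\circ$ near $m$ are diffeomorphic.

\medskip
\noindent{\it Step 2: paths.} Let $\omega_\tau$ be a smooth path of germs at $m$ of one type, with $\kappa(m)$ constant in type III. Apply Theorem \ref{main} at $(m,\tau_0)$ to the Dirac structure on $P\times\R$ with leaves $(P\times\{\tau\},\omega_\tau)$. For $\tau$ near $\tau_0$, the germ of $\omega_\tau$ at $m$ is diffeomorphic to the germ of $\omega_{\tau_0}$ at a point near $m$. That point lies in $\Sigma^\circ$. By Step 1, all the $\omega_\tau$ are diffeomorphic.

\medskip
\noindent{\it Step 3: joining $\omega$ to a model.} Choose coordinates with $\omega_m=\omega_0$. In type II, exchanging $u_1$ and $u_2$ if necessary, we may assume that $H(m)$ has the signature of one of the two models. Consider the segment from $\omega$ to that model. Adding $d(\ell(p,q)u_1\,du_2)$, with $\ell$ linear, changes $df_m$ by $\ell$. Adding $d(Q(u)\,du_2)$, with $Q$ cubic, changes $H(m)$ arbitrarily without changing $df_m$. Since $2n\ge2$, such corrections turn the segment into a path of type II with the same ends.

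In type III, a linear change of $u$ conjugates $A(m)$ and multiplies it by the determinant. So we can make $A(m)$ equal to that of the model with the same $\kappa$. It is then constant along the segment to this model. Adding $d\big(\ell(p,q)u_3(u_1du_2-u_2du_1)\big)$ preserves the 1-jet at $m$ and changes $d\kappa_m$ by $\ell$, where $(p,q)$ serve as coordinates on $\{F=0\}$. As $2n\ge2$, we can again correct the segment so that $d\kappa_m$ never vanishes. Step 2 concludes the proof. \qed

\begin{cor}
At a point where its leaf is of type 0, I, II or III, a Dirac structure is locally the product of one of the models of Proposition \ref{models} with its transverse Poisson structure. Two such germs are diffeomorphic if and only if they have the same model and isomorphic transverse structures.
\end{cor}

\proof Combine Theorem \ref{main} and Proposition \ref{models} with the invariance of the transverse structure \cite[Theorem 4.5]{DW}. \qed

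\end{document}
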